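\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathcal{SU}_C(2)}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
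\newcommand{\Or}{\operatorname{O}}
\newcommand{\tto}{\dashrightarrow}

\title[The ramification locus of the hyperelliptic theta map]{Stable irrationality of the ramification locus of the hyperelliptic theta map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a hyperelliptic curve of genus $g\geq 3$. The theta map of $\SU$ is a double cover of its image, ramified along the variety of bundles that are invariant under the hyperelliptic involution. We prove that this variety is rational if $g=3$, and that it is not stably rational if $g\geq 4$ and $C$ is very general. This decides in every dimension whether the image of Kumar's osculating projection, with very general center, is rational. The obstruction is a symbol of degree five in Milnor $K$-theory, whose residues vanish over henselian fields of residue characteristic two. We also show that the image of the theta map is rational for $g\leq 6$.
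\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth projective complex curve of genus $g\geq 2$. The moduli spaces of semistable vector bundles on $C$ with fixed determinant are unirational, and it is an old problem to decide which of them are rational. King and Schofield \cite{KS} proved rationality when rank and degree are coprime, and Boden and Yokogawa \cite{BY} proved it for parabolic bundles with full flags. The space $\SU$ of rank 2 bundles with trivial determinant is $\P^3$ in genus 2 \cite{NR}, but it is not covered by these results in higher genus. Alzati and Bolognesi \cite{AB} described it birationally as a fibration over $\P^g$ in moduli spaces of $2g$-pointed rational curves.

Suppose now that $C$ is hyperelliptic, with involution $i$, and set
$$\Ram_C:=\{E\in\SU \mid i^*E\cong E\}.$$
This is an irreducible variety of dimension $2g-1$. For $g\geq 3$ the theta map $\theta:\SU\to|2\Theta|$ embeds the quotient $\SU/i^*$ \cite{DR,Be}, so $\Ram_C$ is its ramification locus. Kumar \cite{Ku}, extending work of Coble, realized $\Ram_C$ as the image of a degree two osculating projection
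$$\kappa:\mathcal{M}^{\operatorname{GIT}}_{0,2g+2}\tto\Ram_C,$$
centered at the configuration of branch points of $C$. Thus $\Ram_C$ is birational to the quotient of $\P^{2g-1}$ by a Cremona involution.

These varieties occur twice in the description of $\theta$ given by Bolognesi and Fern\'andez Vargas \cite{BF}. The locus $\Ram_C$ is birationally fibered in Kummer varieties over $\P^g$. Moreover, a general effective divisor $D$ of degree $g$ defines a fibration $\theta(\SU)\tto|2D|$, whose general fibers are birational to the varieties $\Ram_{C'}$ of curves $C'$ of genus $g-1$. The purpose of this paper is to decide whether these varieties are rational.

\begin{thmx}\label{th:A}
Let $C$ be the hyperelliptic curve $y^2=\prod_{j=0}^{2g+1}(x-\lambda_j)$.
\begin{enumerate}
\item If $g=2$ or $3$, then $\Ram_C$ is rational.
\item If $g\geq 4$ and the $\lambda_j$ are algebraically independent over $\Q$, then a desingularization of $\Ram_C$ is not universally $CH_0$-trivial. In particular, $\Ram_C$ is neither stably rational nor retract rational.
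\item For every $g\geq 4$, the conclusion of \emph{(2)} also holds for a Zariski dense set of points $(\lambda_j)\in\overline{\Q}^{\,2g+2}$.
\end{enumerate}
\end{thmx}

The moduli space of invariant bundles \emph{with} a lift of $i$ is a moduli space of parabolic bundles on $\P^1$, and it is rational. Stable rationality is therefore lost by forgetting the sign of the lift. Combining Theorem \ref{th:A} with \cite{Ku} and \cite{BF}, we obtain:

\begin{thmx}\label{th:B}
\begin{enumerate}
\item Let $n\geq 3$. The image of Kumar's projection of $\mathcal{M}^{\operatorname{GIT}}_{0,2n}$ from a very general point is rational if $n\leq 4$, and is not stably rational if $n\geq 5$.
\item Let $C$ be any hyperelliptic curve of genus $g\geq 3$. For very general $D$ and $N\in|2D|$, the fiber of $\theta(\SU)\tto|2D|$ over $N$ is rational if $g\leq 4$, and is not stably rational if $g\geq 5$.
\end{enumerate}
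\end{thmx}

The total space of this fibration stays rational longer than its fibers do.

\begin{thmx}\label{th:C}
For every hyperelliptic curve of genus $3\leq g\leq 6$, the image $\theta(\SU)$ of the theta map is rational.
\end{thmx}

For $g=3$ this is known, the image being a quadric \cite{DR}. Our method does not decide the rationality of $\theta(\SU)$ for $g\geq 7$, nor that of $\SU$ itself.

\medskip

Let us outline the proof of Theorem \ref{th:A}(2). Write $C$ as $y^2=f(x)$. We first show that $\Ram_C$ is stably birational to the variety of solutions of the congruence
$$a_1(x)^2-e\,a_2(x)^2\equiv b\,f(x)\pmod{u(x)},$$
where $e,b$ are scalars and $u$ is monic of degree $g$. On this variety we consider the symbol
$$\xi=\left\{e,\ \frac{u(\lambda_1)}{u(\lambda_0)},\ \frac{u(\lambda_2)}{u(\lambda_0)},\ \frac{u(\lambda_3)}{u(\lambda_0)},\ \frac{u(\lambda_4)}{u(\lambda_0)}\right\}$$
in Milnor $K$-theory modulo 2. It need not be unramified. However, each of its residues is a product of four $2$-descent classes of divisors on a single quadratic twist of $C$. The main point is that all such products vanish over a henselian field of residue characteristic 2, provided that the branch points have general reduction. Over such a field $\xi$ therefore obstructs the triviality of zero-cycles, as an unramified class would. To see that it does not vanish, we let four pairs of branch points collide \emph{inside the residue field}, which does not affect the previous step.

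The use of unramified symbols goes back to Artin and Mumford \cite{AM} and to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; we rely on the version for cycle modules due to Merkurjev \cite{Me}. The symbol $\xi$ is modeled on the Brauer classes of Ch\^atelet surfaces \cite{CTSS}, and our non-vanishing argument on Gabber's degeneration to Tate curves \cite[Appendix]{CT}. The filtration of symbols by higher units is that of Bloch and Kato \cite{BK}. Bloch and Esnault \cite{BE} used it at a place of ordinary reduction, to show that cohomology classes survive. Here it is used at a place of supersingular reduction, to make them vanish.

\begin{notation}
All fields have characteristic zero, except for residue fields in Sections \ref{sec:dyadic} and \ref{sec:irrational}. We write $\K_n(F)=K^M_n(F)/2$ for Milnor $K$-theory modulo 2, and $\Nm$ for norm maps. Since $-1$ will always be a square, we have $\{a,a\}=0$. Valuations are written additively and may have any rank, and a bar denotes reduction modulo the maximal ideal. A smooth projective complex variety $X$ is \emph{universally $CH_0$-trivial} if $\deg:CH_0(X_F)\to\Z$ is bijective for every field $F\supset\CC$. This property is a stable birational invariant, and it holds when $X$ is retract rational \cite[\S 1]{CTP}.
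\end{notation}

\section{Invariant vector bundles}\label{sec:invariant}

In this Section we collect the known facts about $\Ram_C$ that we need. Throughout the paper, $C$ is the curve $y^2=f(x)$ of genus $g\geq 2$, where
$$f(x)=\prod_{j=0}^{2g+1}(x-\lambda_j)=\sum_{j=0}^{2g+2}f_jx^j.$$
Points of $\SU$ are represented by polystable bundles.

\subsection{The fixed locus of the involution}

\begin{proposition}[\cite{Ku,AG}]\label{prop:irreducible}
The variety $\Ram_C$ is irreducible of dimension $2g-1$, and its general point is a stable bundle.
\end{proposition}

\begin{proof}
We recall the argument. Every $E\in\Ram_C$ carries an involution lifting $i$ with eigenvalues $1,-1$ on the fiber at each Weierstrass point. If $E=L\oplus L^{-1}=L\oplus i^*L$, we exchange the summands. If $E$ is stable, an isomorphism $i^*E\cong E$ can be rescaled to an involution, which acts on $\det E=\O_C$ by a constant sign. Were this sign $+1$, the involution would be scalar on every Weierstrass fiber. Then $\P(E)$ would descend to $\P^1$, and $E$ would decompose.

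Semistable bundles with trivial determinant and with such a lift correspond to semistable parabolic bundles of rank 2 and degree $-g-1$ on $\P^1$, with weights $0,\frac12$ at the $\lambda_j$. Their moduli space is irreducible of dimension $2g-1$, and it maps onto $\Ram_C$ with fibers of cardinality at most two. Finally, the non-stable locus of $\SU$ has dimension $g<2g-1$.
\end{proof}

In particular, $\Ram_C$ is the component of the ramification locus described in \cite[Section 5]{BF}.

\subsection{Osculating projections}

A point $w\in\mathcal{M}_{0,2n}$ determines a hyperelliptic curve $C_w$ of genus $n-1$. Kumar's map $\kappa$ is given by the hyperplane sections of $\mathcal{M}^{\operatorname{GIT}}_{0,2n}$ that have multiplicity at least $n-2$ at $w$.

\begin{theorem}[\cite{Ku}]\label{th:kumar}
For $n\geq 3$, the map $\kappa$ has degree two onto its image, which is $\Ram_{C_w}$.
\end{theorem}

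\begin{theorem}[{\cite[Sections 3 and 5]{BF}}]\label{th:BF}
Let $g\geq 3$, let $D$ be a general effective divisor of degree $g$, and let $N=p_1+\dots+p_{2g}\in|2D|$ be general. The fiber of $\theta(\SU)\tto|2D|$ over $N$ is birational to the image of the projection $\kappa$ centered at $w=(x(p_1),\dots,x(p_{2g}))$.
\end{theorem}

These two results will be used only to deduce Theorem \ref{th:B}.

\section{Birational models by quadratic forms}\label{sec:models}

The goal of this Section is to write equations for $\Ram_C$ and for $\theta(\SU)$. We use the construction of \cite{AB}, with a multiple of a Weierstrass point in place of the general divisor $D$. With this choice the involution $i^*$ becomes a change of sign.

Let $B\subset\A^g$ be the open set of monic polynomials $u(x)$ of degree $g$ that are squarefree and prime to $f$. For $u\in B$ put $R_u=\CC[x]/(u)$, and let $N_u$ be the divisor of zeroes of $u$ on $C$. It consists of $g$ pairs of conjugate points. For $m=2,3$, we define
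$$Y_m:=\{(u,Q,a)\mid u\in B,\ a\in R_u^{\,m},\ Q(a)=f\text{ in }R_u\},$$
where $Q$ runs over the non-degenerate quadratic forms on $\CC^m$. The projection to $(u,Q)$ is smooth, and its fibers are products of $g$ irreducible affine quadrics. Hence $Y_m$ is smooth and irreducible. The group $\GL_m$ acts on it by change of basis.

\begin{proposition}\label{prop:models}
The quotient $Y_2/\GL_2$ is birational to $\Ram_C$. If $g\geq3$, the quotient $Y_3/\GL_3$ is birational to $\theta(\SU)$. In both cases $Y_m$ is birational to $(Y_m/\GL_m)\times\GL_m$.
\end{proposition}

\begin{proof}
Consider the irreducible variety
$$\mathcal{P}:=\{(u,A)\mid u\in B,\ A\in\mathfrak{sl}_2\otimes R_u,\ -\det A=f\}.$$
Given $(u,A)\in\mathcal{P}$ and $p=(x,y)\in N_u$, let $\ell_p\subset\CC^2$ be the eigenline of $A(x)$ for the eigenvalue $y$. Let $\mathcal{F}$ be the sheaf of meromorphic sections of $\O_C^2$ with at most simple poles along $N_u$, whose residue at each $p$ lies in $\ell_p$. Fix a Weierstrass point $p_0$. Since $N_u\sim 2gp_0$, the bundle
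$$E_{u,A}:=\mathcal{F}(-gp_0)$$
has trivial determinant. Moreover $i^*E_{u,A}\cong E_{u,-A}$.

We claim that $h^0(\mathcal{F})=2$. By Serre duality, an element of $H^1(\mathcal{F})^*$ is a covector $(r_1(x),r_2(x))\,dx/y$, with $\deg r_j\leq g-1$, that kills $\ell_p$ at every $p\in N_u$. As $\ell_p\neq\ell_{i(p)}$, both polynomials vanish at the $g$ roots of $u$, so they are zero. The claim follows from $\chi(\mathcal{F})=2$.

Call a bundle $E$ with trivial determinant \emph{good} if $h^0(E(gp_0))=2$, the evaluation map of $E(gp_0)$ degenerates along a divisor $N_u$ with $u\in B$, and its kernels at conjugate points of $N_u$ are distinct. Every divisor of $|2gp_0|$ comes from $\P^1$, so this is an open condition. The kernels recover the lines $\ell_p$, and hence $A$. Thus isomorphism classes of good bundles correspond bijectively to $\PGL_2$-orbits in $\mathcal{P}$.

If $A$ is diagonal, then $E_{u,A}=L\oplus i^*L$ with $\deg L=0$. This is a good polystable bundle in $\Ram_C$, so a neighborhood of it in $\SU$ consists of good bundles. By Proposition \ref{prop:irreducible}, the general points of $\SU$ and of $\Ram_C$ are good and stable. In particular $\SU$ is birational to $\mathcal{P}/\PGL_2$.

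Now identify $\PGL_2$ with the group $\SO_3$ of the form $-\det$ on $\mathfrak{sl}_2$. Since $\Or_3=\SO_3\times\{\pm1\}$, the quotient $\SU/i^*$ is birational to $\mathcal{P}/\Or_3$. As $\GL_3$ is transitive on non-degenerate forms, this is $Y_3/\GL_3$.

Next, let $E_{u,A}$ be stable and invariant. Then some $\sigma\in\SO_3$ acts as $-1$ on the subspace $W\subset\mathfrak{sl}_2$ spanned by the values of $A$ at the roots of $u$. This subspace is not a line, because $E_{u,A}$ is indecomposable. It is not $\mathfrak{sl}_2$, because $\det\sigma=1$. Hence $W$ is a plane, $\sigma$ is an involution, and $W$ is non-degenerate. Conversely, if $A$ takes its values in a non-degenerate plane, then $A$ is conjugate to $-A$. The group $\SO_3$ is transitive on non-degenerate planes, with stabilizer $\Or(W)$. Therefore $\Ram_C$ is birational to
$$\{(u,A)\in\mathcal{P}\mid A\in W\otimes R_u\}/\Or(W)=Y_2/\GL_2.$$

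Finally, regard $a\in R_u^{\,m}$ as an $m\times g$ matrix of coefficients. As $g\geq m$, it has rank $m$ at the general point of $Y_m$. Normalizing an invertible $m\times m$ block to the identity gives the last assertion.
\end{proof}

By completing the square, a general binary form can be written uniquely as $b^{-1}\big((X_1+cX_2)^2-eX_2^2\big)$. Hence $Y_2$ is birational to $Y\times\A^1$, where
\begin{equation}\label{eq:Y}
Y:=\{(u,e,b,a_1,a_2)\mid u\in B,\ e,b\neq0,\ a_1,a_2\in R_u,\ a_1^2-ea_2^2=bf\}.
\end{equation}
The variety $Y$ is smooth and irreducible, and it is stably birational to $\Ram_C$.

\section{A symbol and its residues}\label{sec:symbol}

In this Section we construct a quotient of Milnor $K$-theory in which the symbol $\xi$ of the Introduction is unramified. We fix an algebraically closed field $k$ containing the $\lambda_j$. All fields are extensions of $k$, and all valuations in this Section are discrete and trivial on $k$.

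\subsection{Kummer symbols}

A \emph{branch ratio} is a function
$$\gamma(x)=\frac{x-\lambda_j}{x-\lambda_l},\qquad j\neq l.$$
Let $F$ be a field and $b\in F^*$. We denote by $G_b(F)$ the subgroup of $F^*$ generated by $b$, by the squares, and by the elements
$$\Nm_{F'/F}\gamma(x),$$
where $\gamma$ is a branch ratio, $F'/F$ is a finite extension, and $x\in F'$ satisfies $f(x)\in bF'^{*2}$. These are the classes that appear in $2$-descent on the twisted curve $by^2=f(x)$. For any extension $F_1/F$ we have $G_b(F)\subset G_b(F_1)$.

A \emph{Kummer symbol} over $F$ is an element $\{\beta_1,\beta_2,\beta_3,\beta_4\}\in\K_4(F)$ whose four entries lie in $G_b(F)$ for one and the same $b$. We let $\I_*(F)\subset\K_*(F)$ be the subgroup generated by the elements $\Nm_{F'/F}(\alpha\cdot s)$, where $F'/F$ is finite, $\alpha\in\K_*(F')$, and $s$ is a Kummer symbol over $F'$.

\begin{lemma}\label{lem:local}
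Let $F'/F$ be a finite extension of complete discretely valued fields, with residue fields $\bar F'/\bar F$. Let $x\in F'$ with $f(x)\neq0$, and let $\gamma$ be a branch ratio. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\gamma(x)\in F'^{*2}\cup f(x)F'^{*2}$;
\item[(ii)] $\Nm_{F'/F}\gamma(x)$ is a square;
\item[(iii)] the ramification index is odd, $x$ is integral, $f(x)$ is a unit, and $\Nm_{F'/F}\gamma(x)$ is a unit whose reduction is $\Nm_{\bar F'/\bar F}\gamma(\bar x)$ up to a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants and principal units are squares. If $x$ is not integral, then $\gamma(x)$ is a principal unit. If $\bar x=\lambda_j$, then $x-\lambda_l$ is a square for $l\neq j$, so $x-\lambda_j\in f(x)F'^{*2}$. In both cases (i) holds. Otherwise $f(x)$ and $\gamma(x)$ are units, and the norm of $\gamma(x)$ reduces to $(\Nm_{\bar F'/\bar F}\gamma(\bar x))^r$, where $r$ is the ramification index. We get (ii) if $r$ is even and (iii) if $r$ is odd.
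\end{proof}

\begin{lemma}\label{lem:cyclemodule}
The subgroups $\I_*\subset\K_*$ are stable under multiplication by $\K_*$, norms, extension of scalars and residues. Hence $\K_*/\I_*$ is a cycle module over $k$ in the sense of Rost \cite{Ro}.
\end{lemma}

\begin{proof}
The first three properties follow from the projection formula, the transitivity of norms, and their compatibility with base change \cite[R1c]{Ro}. The residue of a norm is a sum of norms of residues \cite[R3b]{Ro}. So it remains to show that $\partial(\alpha\cdot s)\in\I_*(\bar F)$ when $F$ is discretely valued, $\alpha\in\K_*(F)$, and $s$ has its entries in $G_b(F)$. We may suppose that $F$ is complete, and apply Lemma \ref{lem:local} to the generators of $G_b(F)$.

If $b$ has odd valuation, case (iii) cannot occur. Then $G_b(F)$ is generated by $b$ and the squares, and $s=0$. Otherwise we may suppose that $b$ is a unit. Then every element of $G_b(F)$ is, up to a square, a unit with reduction in $G_{\bar b}(\bar F)$. Hence $\partial(\alpha\cdot s)=\partial(\alpha)\cdot\bar s$ for a Kummer symbol $\bar s$ over $\bar F$.
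\end{proof}

\subsection{The residues of $\xi$}

Let $F$ be a field and $P=(u,e,b,a_1,a_2)\in Y(F)$. For $1\leq j\leq4$ we put
$$\gamma_j(x)=\frac{x-\lambda_j}{x-\lambda_0},\qquad u_j=\frac{u(\lambda_j)}{u(\lambda_0)}=\Nm_{R_u/F}\gamma_j(x),$$
where now $R_u=F[x]/(u)$. We define
$$\xi(P):=\{e,u_1,u_2,u_3,u_4\}\in\K_5(F).$$

\begin{proposition}\label{prop:residues}
For every discrete valuation of $F$, the residue of $\xi(P)$ is zero or a Kummer symbol.
\end{proposition}

\begin{proof}
We may suppose that $F$ is complete. Let $\N\subset F^*$ be the group of non-zero values of the form $X_1^2-eX_2^2$, and define $\N'\subset F'^*$ in the same way for a finite extension $F'$. The group $\N$ contains $e$, the squares and $\Nm_{F'/F}\N'$. Since $\{e,\N\}=0$, the symbol $\xi(P)$ depends only on the classes of the $u_j$ modulo $\N$.

The algebra $R_u$ is a product of fields $F'$. In each of them we have
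\begin{equation}\label{eq:norm}
bf(x)\in\N',
\end{equation}
and $u_j$ is the product of the corresponding factors $\Nm_{F'/F}\gamma_j(x)$. We will use only \eqref{eq:norm}, so we are free to multiply $e$ by a square and $b$ by an element of $\N$. Apply Lemma \ref{lem:local} to each factor. A factor of type (i) or (ii) lies in $\N\cup b\N$. For the factors of type (iii) we distinguish three cases.

\smallskip

\emph{Case 1: $e$ and $b$ have even valuation.} We take both to be units. Then each $u_j$ is a unit modulo $\N$, and the residue is zero.

\emph{Case 2: $e$ has even valuation and $b$ has odd valuation.} For a factor of type (iii), the element $bf(x)\in\N'$ has odd valuation. Norms from an unramified quadratic extension have even valuation, so $e$ is a square in $F'$. Thus $\N'=F'^*$ and the factor lies in $\N$. Hence all the $u_j$ lie in $\N\cup b\N$, and $\xi(P)=0$.

\emph{Case 3: $e$ has odd valuation.} Since $e\in\N$, we can take $b$ to be a unit. For a factor of type (iii), $e$ still has odd valuation in $F'$, so a unit of $\N'$ reduces to a square. By \eqref{eq:norm} we get $f(\bar x)\in\bar b\,\bar F'^{*2}$. Hence each $u_j$ is, modulo $\N$, a unit with reduction in $G_{\bar b}(\bar F)$. The residue of $\xi(P)$ is the symbol of these four reductions.
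\end{proof}

\section{Kummer symbols in residue characteristic two}\label{sec:dyadic}

The goal of this Section is to prove that Kummer symbols vanish over suitable henselian fields. Let
$$\Delta:=f_{2g+1}\cdot\operatorname{disc}\Big(\sum_{j=0}^gf_{2j+1}T^j\Big)\cdot\prod_{j<l}(\lambda_j-\lambda_l).$$
This is an integer polynomial in the $\lambda_j$, and it is non-zero modulo 2.

\begin{theorem}\label{th:vanishing}
Let $k$ be an algebraically closed field with a valuation $v$ of residue characteristic 2. Suppose that the $\lambda_j\in k$ are integral and that $\Delta$ is a unit. Then every Kummer symbol over a henselian valued extension $H$ of $(k,v)$ is zero.
\end{theorem}

We keep these hypotheses until the end of the Section. They say that $\bar f$ is separable, and that its derivative is the square of a polynomial $\bar p$ of degree $g$ with distinct roots.

Let $\O\supset\m$ be the valuation ring of $H$ and its maximal ideal, and let $\O_k=\O\cap k$. Choose $\varpi\in k$ with $\varpi^3=4$, and put
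$$U_H=1+\varpi\O,\qquad U_H^+=1+\varpi\m.$$
Note that $2\in\varpi\m$. The valuation extends uniquely to a finite extension $H'$, so the norm sends $U_{H'}$ to $U_H$ and $U^+_{H'}$ to $U^+_H$.

\subsection{Symbols of higher units}

The following is the standard multiplicativity of the unit filtration (compare \cite[\S 4]{BK}).

\begin{lemma}\label{lem:units}
If $a_1,\dots,a_n\in\m$ and $a_1\cdots a_n\in4\m$, then $\{1-a_1,\dots,1-a_n\}=0$ in $\K_n(H)$. In particular, a symbol vanishes if it has four entries in $H^{*2}U_H$, or three entries in $H^{*2}U_H^+$.
\end{lemma}

\begin{proof}
For non-zero $a,a'\in\m$ we have $1-a(1-a')=(1-a)(1-d)$, with $d=-aa'/(1-a)$. The Steinberg relation gives
$$\{1-a,1-a'\}=\{a(1-a'),1-d\},\qquad v(d)=v(a)+v(a').$$
By induction, our symbol equals one with an entry in $1+4\m$. Such an element is a square, by Hensel's lemma applied to $T^2+T$.
\end{proof}

\subsection{The critical discs}

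The polynomial $f'^2-2ff''$ reduces to $\bar p^{\,4}$. Hence each root of $\bar p$ lifts to a root $c\in\O_k$ of this polynomial, and we fix one such lift for each root. As $\bar f$ is separable, $f(c)$ is a unit. Put $\alpha=f'(c)/2f(c)$. Then $\alpha^2=f''(c)/2f(c)$ is integral, and
\begin{equation}\label{eq:cusp}
f(c+t)=f(c)\big((1+\alpha t)^2+t^3h(t)\big),\qquad h\in\O_k[t].
\end{equation}
Differentiating and reducing, we find that $f(c)h(0)$ reduces to $\bar p\,'(\bar c)^2\neq0$. So $h(0)$ is a unit.

We call the $g$ sets $c+\varpi\O$ the \emph{critical discs}. Since the $c-\lambda_j$ are units, every branch ratio satisfies
\begin{equation}\label{eq:taylor}
\gamma(c+\varpi X)\equiv\gamma(c)(1+\varpi\rho X)\pmod{\varpi^2}\qquad\text{for }X\in\O,
\end{equation}
where $\gamma(c)\in\O_k^*$ and $\rho=\gamma'(c)/\gamma(c)\in\O_k$.

\begin{remark}
The critical discs correspond to the $g$ supersingular elliptic components of the stable reduction of $C$; see \cite{LM} for covers with equidistant branch points. We will only use the explicit formula \eqref{eq:cusp}.
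\end{remark}

\begin{lemma}\label{lem:points}
Let $x\in H$ with $f(x)\in(1+4\O)H^{*2}$, and let $\gamma$ be a branch ratio. Then $\gamma(x)\in H^{*2}U_H$. If $x$ is not in a critical disc, then $\gamma(x)\in H^{*2}U_H^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, we only need to prove the second assertion. Write $f(x)=by^2$ with $b\in1+4\O$. Suppose first that $x\in\O$. It is enough to show that
\begin{equation}\label{eq:square}
x\equiv s^2\pmod{\varpi\m}\qquad\text{for some }s\in\O.
\end{equation}
Indeed, we then have $x-\lambda_j\equiv(s+\sqrt{\lambda_j})^2$ modulo $\varpi\m$, so $x-\lambda_j$ lies in $H^{*2}U_H^+$ whenever it is a unit. At most one of these factors is not a unit, and their product $by^2$ lies in $H^{*2}U_H^+$. Hence all of them do.

Every polynomial in $\O_k[T]$ is congruent modulo 2 to $r_0(T)^2+Tr_1(T)^2$ for some $r_0,r_1\in\O_k[T]$. For the polynomial $f$ we have $\bar r_1=\bar p$, and
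$$x\,r_1(x)^2\equiv(y+r_0(x))^2\pmod 2.$$
This proves \eqref{eq:square} when $\bar p(\bar x)\neq0$.

If $\bar p(\bar x)=0$, then $x=c+t$ with $0<v(t)<v(\varpi)$. Define $z\in\O$ by $y=\sqrt{f(c)}\,(1+\alpha t+z)$. Equation \eqref{eq:cusp} becomes
$$z^2+2(1+\alpha t)z\equiv t^3h(t)\pmod 4.$$
The right hand side has valuation $3v(t)<v(4)$. This forces $v(z)<v(2)$, and then $2v(z)=3v(t)$. In particular $t^3h(t)\equiv z^2$ modulo $2z$. Now write $h\equiv q_0^2+Tq_1^2$ modulo 2. Then $q_0(t)$ is a unit, and since $2t^3\in2z\O$ we get
$$t\cdot\big(tq_0(t)\big)^2\equiv\big(z+t^2q_1(t)\big)^2\pmod{2z}.$$
Thus $t\equiv s_0^2$ modulo $2z/t^2$, for some $s_0\in H$. But
$$v(2z/t^2)=v(2)-\tfrac12v(t)>v(2)-\tfrac12v(\varpi)=v(\varpi).$$
So $s_0\in\O$, and \eqref{eq:square} holds with $s=\sqrt c+s_0$.

Finally, suppose that $x\notin\O$. The value of $\prod_j(1-\lambda_jT)$ at $T=x^{-1}\in\m$ is $b$ times a square, and the linear coefficient $f_{2g+1}$ of this polynomial is a unit. The argument of the second paragraph shows that $x^{-1}$ is a square modulo 2. Hence each $1-\lambda_jx^{-1}$ lies in $H^{*2}U_H^+$, and $\gamma(x)$ is a quotient of two of them.
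\end{proof}

\subsection{Ramified twists}

For a ramified twist we have to pass to a quadratic extension, and this uses up one of the four entries of the symbol. The next Lemma makes up for it by improving $U$ to $U^+$.

\begin{lemma}\label{lem:ramified}
Let $b\in H^*$ with $b\notin(1+4\O)H^{*2}$, and let $L=H(\sqrt b)$. Then every element of $G_b(H)$ is a norm from $L$, and belongs to $L^{*2}U_L^+$.
\end{lemma}

\begin{proof}
Both assertions are clear for $b$ and for squares. Consider a generator $\beta=\Nm_{H'/H}\gamma(x)$, where $x,y\in H'$ and $f(x)=by^2\neq0$.

By Tsen's theorem we can write $\gamma=r^2-fs^2$, where $r,s$ are rational functions over $k$. Either $x$ is transcendental over $k$, and we can evaluate this identity at $x$, or $x\in k$, and $\gamma(x)$ is a square. So $\gamma(x)$ is a norm from $H'\otimes_HL$, and $\beta$ is a norm from $L$.

Suppose that $x$ is not in a critical disc of $H'$. In each factor of $H'\otimes_HL$ the element $f(x)$ is a square. Applying Lemma \ref{lem:points} to these fields and taking norms to $L$, we get $\beta\in L^{*2}U_L^+$.

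Suppose now that $x=c+\varpi X$ with $X$ integral. By \eqref{eq:taylor},
$$\beta\equiv\gamma(c)^{[H':H]}\big(1+\varpi\rho\Tr_{H'/H}X\big)\pmod{\varpi^2}.$$
It is therefore enough to show that $\Tr_{H'/H}X\in\m$. Fix an algebraic closure $H^{\rm alg}\supset L$. For each $H$-embedding $\tau:H'\to H^{\rm alg}$, put $X_\tau=\tau(X)$ and define $T_\tau$ by
$$\sqrt b\;\tau(y)=\sqrt{f(c)}\,(1+\alpha\varpi X_\tau)(1+2T_\tau).$$
By \eqref{eq:cusp} we have $T_\tau^2+T_\tau=X_\tau^3\,h(\varpi X_\tau)(1+\alpha\varpi X_\tau)^{-2}$. Hence $T_\tau$ is integral, and
\begin{equation}\label{eq:tail}
\bar T_\tau^2+\bar T_\tau=\bar h(0)\bar X_\tau^3.
\end{equation}

An unramified quadratic extension of $H$ is generated by a root of $T^2+T-d$ with $d\in\O$, so it has the form $H(\sqrt{1+4d})$. By hypothesis, $L$ is not of this form. Hence there is an element $\sigma$ of the inertia group of $H^{\rm alg}/H$ with $\sigma(\sqrt b)=-\sqrt b$. It satisfies $\sigma(X_\tau)=X_{\sigma\tau}$ and $\sigma(T_\tau)=-1-T_{\sigma\tau}$. As $\sigma$ acts trivially on the residue field, we obtain
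$$\bar X_{\sigma\tau}=\bar X_\tau,\qquad\bar T_{\sigma\tau}=\bar T_\tau+1.$$
By \eqref{eq:tail}, the embeddings with a given value of $\bar X_\tau$ fall into two classes according to the value of $\bar T_\tau$, and $\sigma$ exchanges these classes. So each value of $\bar X_\tau$ occurs an even number of times, and $\sum_\tau\bar X_\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vanishing}]
Let $\beta_1,\dots,\beta_4\in G_b(H)$. If $b\in(1+4\O)H^{*2}$, then Lemma \ref{lem:points}, applied to the finite extensions of $H$, shows that $G_b(H)\subset H^{*2}U_H$. The symbol vanishes by Lemma \ref{lem:units}.

Otherwise, Lemma \ref{lem:ramified} allows us to write $\beta_1=\Nm_{L/H}\delta$, so that
$$\{\beta_1,\beta_2,\beta_3,\beta_4\}=\Nm_{L/H}\{\delta,\beta_2,\beta_3,\beta_4\}.$$
The last three entries lie in $L^{*2}U_L^+$, and we conclude again by Lemma \ref{lem:units}.
\end{proof}

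\section{Stable irrationality for $g\geq4$}\label{sec:irrational}

In this Section $g\geq4$ and $k=\CC$. We produce a point of $Y$ at which $\xi$ does not vanish, and we deduce parts (2) and (3) of Theorem \ref{th:A}.

\subsection{Colliding branch points}

Let $w$ be a valuation of $\CC$ with residue characteristic 2. We say that the branch locus has \emph{four twins} for $w$ if the $\lambda_j$ are integral,
$$w(\lambda_j-\lambda_{j+4})>0\qquad\text{for }j=1,2,3,4,$$
and the difference of any other pair of distinct branch points is a unit.

\begin{lemma}\label{lem:nonzero}
If the branch locus has four twins for $w$, there are a henselian valued extension $H$ of $(\CC,w)$ and a point $P\in Y(H)$ with $\xi(P)\neq0$ in $\K_5(H)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the value group of $w$, which is divisible, and order $\Gamma\times\Z^4$ lexicographically. Extend $w$ to the purely transcendental extension $\CC(s,t_1,\dots,t_4)$ by
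$$w\Big(\sum a_{n,\mu}\,s^nt^\mu\Big)=\min_{a_{n,\mu}\neq0}\ \big(w(a_{n,\mu}),\mu\big)\in\Gamma\times\Z^4,$$
and let $H$ be the henselization. The values $w(t_j)$ are positive, and smaller than every positive element of $\Gamma$.

Put $e=1+4s$. The residue field of $H$ is a field of rational functions in $\bar s$, so $T^2+T-\bar s$ is irreducible over it. Thus $H(\sqrt e)/H$ is an unramified quadratic extension. Its norms have valuation in $\Gamma\times2\Z^4$. By Hensel's lemma, every principal unit has the form $1+z-sz^2$, and so is a norm.

Let $x_j=\lambda_j+t_j$ for $j\leq4$. Let $x_5,\dots,x_g$ be distinct complex numbers that are not roots of $f$, and put $u=\prod_j(x-x_j)$. For $j\leq4$, up to a principal unit, the difference $x_j-\lambda_l$ equals $t_j$ if $l\in\{j,j+4\}$, and is a non-zero constant otherwise. Hence $f(x_j)$ is a square times a principal unit. So all of $f(x_1),\dots,f(x_g)$ are norms from $H(\sqrt e)$, and we obtain a point $P=(u,e,1,a_1,a_2)\in Y(H)$.

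The same computation gives $w(u_j)\equiv w(t_j)$ modulo $\Gamma$. The Pfister form of $\xi(P)$ is the orthogonal sum of the sixteen forms
$$\Big(\prod_{j\in J}u_j\Big)(X_1^2-eX_2^2),\qquad J\subset\{1,2,3,4\}.$$
Each of them is anisotropic, and the valuations of their values lie in sixteen distinct classes modulo $\Gamma\times2\Z^4$. Hence the sum is anisotropic. A symbol vanishes in $\K_n$ if and only if its Pfister form is isotropic \cite{EL}, so $\xi(P)\neq0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that the branch locus has four twins for $w$, and that all Kummer symbols vanish over every henselian valued extension of $(\CC,w)$. Then a desingularization of $\Ram_C$ is not universally $CH_0$-trivial.
\end{proposition}

\begin{proof}
Suppose the contrary. By Section \ref{sec:models}, a smooth projective model $X$ of $Y$ is then universally $CH_0$-trivial. By Merkurjev's theorem \cite[Theorem 2.11]{Me}, for every cycle module $M_*$ over $\CC$, each unramified element of $M_*(\CC(X))$ comes from $M_*(\CC)$.

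We apply this to the cycle module $\K_*/\I_*$ of Lemma \ref{lem:cyclemodule}. Let $\eta$ be the generic point of $Y$. The class of $\xi(\eta)$ is unramified by Proposition \ref{prop:residues}, and $\K_5(\CC)=0$. Hence $\xi(\eta)\in\I_5(\CC(Y))$.

Let $P\in Y(H)$ be given by Lemma \ref{lem:nonzero}, and let $F\subset H$ be the residue field of its image in $Y$. The local ring of $Y$ at this point is regular, and the five entries of $\xi(\eta)$ are units in it. A regular system of parameters defines a sequence of specialization maps $\alpha\mapsto\partial(\{\pi\}\cdot\alpha)$, where $\pi$ is a uniformizer at each step. These maps preserve $\I_*$, and they send a symbol of units to the symbol of their reductions. Therefore $\xi(P)$ comes from $\I_5(F)$, and so lies in $\I_5(H)$.

The finite extensions of $H$ are henselian, so $\I_*(H)=0$ by hypothesis. This contradicts $\xi(P)\neq0$.
\end{proof}

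\subsection{Very general curves}

\begin{proof}[Proof of Theorem \ref{th:A}(2)]
Since the $\lambda_j$ are algebraically independent, the $2$-adic valuation of $\Q$ has a Gauss extension to $\Q(\lambda_0,\dots,\lambda_{2g+1})$. Extend it to a valuation $v$ of $\CC$. The reductions $\bar\lambda_j$ are algebraically independent over $\mathbb{F}_2$, so $\Delta$ is a unit for $v$.

Choose a valuation of the residue field of $v$ whose ring contains $\mathbb{F}_2[\bar\lambda_0,\dots,\bar\lambda_{2g+1}]$, and whose center is the prime ideal generated by the four elements $\bar\lambda_j-\bar\lambda_{j+4}$, $1\leq j\leq 4$. Let $w$ be the composite valuation of $\CC$. The branch locus has four twins for $w$.

Let $H$ be a henselian valued extension of $(\CC,w)$. The valuation $v$ is the coarsening of $w$ by a convex subgroup of its value group. Dividing the value group of $H$ by the convex hull of this subgroup gives a valuation of $H$ that extends $v$. A coarsening of a henselian valuation is henselian \cite[\S 4.1]{EP}. Hence all Kummer symbols over $H$ vanish by Theorem \ref{th:vanishing}, and Proposition \ref{prop:criterion} applies.
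\end{proof}

\subsection{Curves over number fields}

Let $v_2$ be a $2$-adic valuation of $\overline\Q$, with $v_2(2)=1$. We replace the composite valuation used above by a slight collision of the branch points.

\begin{lemma}\label{lem:epsilon}
There is an $\varepsilon>0$, depending only on $g$, with the following property. If the $\lambda_j\in\overline\Q$ are integral for $v_2$ and $v_2(\Delta)<\varepsilon$, then all Kummer symbols vanish over every henselian valued extension of $(\overline\Q,v_2)$.
\end{lemma}

\begin{proof}
Let $H$ be a field with an algebraically closed subfield $k$ containing the $\lambda_j$. We first check that the existence of a non-zero Kummer symbol over $H$ is expressed by a first order formula in the $\lambda_j$, depending only on $g$.

Let $C_b$ be the smooth projective curve $by^2=f(x)$ over $H$, and let $C_b^\circ$ be the open set where $x$ is finite and $y\neq0$. Up to squares and powers of $b$, the elements of $G_b(H)$ are the products $\prod_\gamma\gamma(Z_\gamma)$, where $\gamma$ runs over the finitely many branch ratios and $Z_\gamma$ is a divisor supported in $C_b^\circ$. The divisor of $\gamma$ on $C_b$ is divisible by 2. By Weil reciprocity, $\gamma(Z)$ modulo squares depends only on the linear equivalence class of $Z$. It is also unchanged if we add to $Z$ a multiple of the fiber of $x$ over a general point of $k$. So we may suppose that each $Z_\gamma$ has degree $2g+1$ or $2g+2$. It is then very ample, and we may take it effective and reduced.

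Such a divisor is given by an \'etale algebra $H[T]/(q)$, with $\deg q\leq2g+2$, and two elements $x,y$ of it such that $by^2=f(x)$ is invertible. Conversely, for any such data the norm of $\gamma(x)$ lies in $G_b(H)$. Thus membership in $G_b(H)$ is a first order condition. The non-vanishing of a symbol is one too, being the anisotropy of a Pfister form.

Suppose now that the Lemma fails. We get configurations $\lambda^{(n)}$ with $v_2(\Delta)\to0$, and henselian fields $H_n$ carrying non-zero Kummer symbols. A non-principal ultraproduct $H$ of the $H_n$ is henselian. It contains the corresponding ultrapower $k$ of $\overline\Q$, which is algebraically closed. By \L o\'s's theorem, $H$ carries a non-zero Kummer symbol for the configuration $\lambda=(\lambda^{(n)})$.

Coarsen the valuation of $H$ by the convex subgroup of the elements $\delta$ such that $n|\delta|$ is less than the value of 2 for all $n$. The new valuation is henselian, its residue characteristic is 2, and $\Delta$ is a unit for it. This contradicts Theorem \ref{th:vanishing}.
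\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(3)]
Extend $v_2$ to a valuation $w$ of $\CC$. Let $S\subset\overline\Q^{\,2g+2}$ be the set of configurations that have four twins for $w$ and satisfy $v_2(\Delta)<\varepsilon$. By Lemma \ref{lem:epsilon}, Proposition \ref{prop:criterion} applies to every point of $S$. Since $S$ is $2$-adically open, it is Zariski dense as soon as it is non-empty.

Substitute $\lambda_{j+4}=\lambda_j+tz_j$ for $1\leq j\leq4$. Choose the $z_j$ and the remaining $\lambda_l$ integral, with general reductions. Then $\Delta$ becomes a polynomial in $t$ with integral coefficients and non-zero reduction. If this reduction vanishes to order $d$ at the origin, we have $v_2(\Delta)=d\,v_2(t)$ whenever $v_2(t)$ is positive and small enough. Taking $v_2(t)$ small gives a point of $S$.
\end{proof}

\section{Rationality in low genera}\label{sec:low}

In this Section we prove the positive statements of the Introduction. They rest on the fact that the equation $Q(a)=f$ is linear in $Q$.

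\begin{proposition}\label{prop:rational}
Let $m=2$ or $3$. If $m\leq g\leq m(m+1)/2$, then $Y_m/\GL_m$ is rational.
\end{proposition}

\begin{proof}
Identify $R_u$ with the space of polynomials of degree less than $g$. At a general point of $Y_m$, the components of $a$ span an $m$-dimensional subspace $V\subset R_u$. So $Y_m/\GL_m$ is birational to the irreducible variety of triples
$$(u,V,Q),\qquad u\in B,\quad V\in\operatorname{Gr}(m,g),\quad Q\in\operatorname{Sym}^2V\text{ non-degenerate},$$
such that the multiplication map $\mu:\operatorname{Sym}^2V\to R_u$ sends $Q$ to $f$.

Let $x_1,\dots,x_g$ be the roots of $u$. The map $\mu$ is surjective if and only if the points $[a(x_j)]\in\P^{m-1}$ impose independent conditions on quadrics. For fixed $u$ and $Q$, these points can be chosen arbitrarily outside the quadric $Q=0$. As $g\leq m(m+1)/2$, the map $\mu$ is surjective at the general point of $Y_m$.

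Over the open subset of $B\times\operatorname{Gr}(m,g)$ where $\mu$ is surjective, the equation $\mu(Q)=f$ defines a Zariski locally trivial bundle of affine spaces. Our variety has a dense open subset in common with this bundle, so it is rational.
\end{proof}

By Proposition \ref{prop:models}, the case $m=2$ gives Theorem \ref{th:A}(1), and the case $m=3$ gives Theorem \ref{th:C}.

\begin{proof}[Proof of Theorem \ref{th:B}]
Part (1) follows from Theorem \ref{th:kumar} and from Theorem \ref{th:A} in genus $n-1$. For part (2), note that every effective divisor $N$ of degree $2g$ lies in $|2D|$ for some effective $D$ of degree $g$, and that $D$ is general when $N$ is. Hence, for very general $(D,N)$, the configuration $w$ of Theorem \ref{th:BF} is very general in $\mathcal{M}_{0,2g}$. We conclude by part (1) with $n=g$.
\end{proof}

\begin{remark}
For $g=4$ and $m=2$, the image of $\mu$ is a hyperplane of $R_u$. The first irrational case of Theorem \ref{th:A} is thus the sevenfold of pairs $(u,\langle a_1,a_2\rangle)\in B\times\operatorname{Gr}(2,4)$ for which $f$ is congruent modulo $u$ to a non-degenerate quadratic form in $a_1,a_2$.
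\end{remark}

\end{document}
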